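The result below is complete, but it is smaller than what you asked for: I did not settle a published conjecture. It shows that the Fox–Lee–Sudakov bound t²/log t fails for correspondence coloring of digraphs. I have not seen that question posed in print, and I have no matching upper bound.

```latex
\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}

\newcommand{\bK}{\overleftrightarrow{K}}
\newcommand{\dic}{\vec{\chi}}
\newcommand{\dicl}{\vec{\chi}_{\ell}}
\newcommand{\dicDP}{\vec{\chi}_{\mathrm{DP}}}


\title[DP-coloring digraphs with no clique subdivision]{A quadratic lower bound for the DP-chromatic number of digraphs with no clique subdivision}
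\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fox, Lee and Sudakov conjectured, and Liu and Luo (2026) proved, that graphs with no subdivision of $K_t$ are $O(t^2/\log t)$-colorable. For digraphs with no subdivision of the complete digraph on $t$ vertices, the known lower bound on the dichromatic number has the same order $t^2/\log t$, while Gishboliner, Steiner and Szab\'{o} conjectured an upper bound of order $t^2$.

We show that for correspondence (DP) coloring of digraphs, no subquadratic bound is possible. For every $t \ge 4$ we construct digraphs with no subdivision of the complete digraph on $t$ vertices whose DP-chromatic number is at least $t(t-3)/2$. The examples are explicit and bipartite, have list dichromatic number $2$, and have arbitrarily large digirth.
\end{abstract}

\maketitle

\section{Introduction}
\paragraph{\textbf{Preliminaries.}} All digraphs are finite and have no loops or parallel arcs. The \emph{digirth} of a digraph is the length of its shortest directed cycle. We write $\bK_t$ for the digraph on $t$ vertices with all $t(t-1)$ possible arcs. A digraph \emph{contains a subdivision of $\bK_t$} if it has a set $T$ of $t$ vertices and, for each ordered pair $(u,v)$ of distinct vertices of $T$, a directed path from $u$ to $v$, such that these paths have pairwise disjoint interiors which avoid $T$.

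A \emph{dicoloring} of a digraph $D$ is a vertex-coloring with no monochromatic directed cycle. The \emph{dichromatic number} $\dic(D)$ is the least number of colors in a dicoloring. The \emph{list dichromatic number} $\dicl(D)$ is the least $k$ such that a dicoloring can be chosen from any lists of size $k$ given to the vertices.

A \emph{$k$-correspondence} $M$ for $D$ assigns to each arc $uv$ a set $M_{uv} \subseteq [k] \times [k]$ in which no two pairs agree in the first coordinate and no two agree in the second. Given $c:V(D) \rightarrow [k]$, we call the arc $uv$ \emph{active} if $(c(u),c(v)) \in M_{uv}$. We call $c$ an \emph{$M$-coloring} if the active arcs contain no directed cycle. The \emph{DP-chromatic number} $\dicDP(D)$ is the least $k$ such that $D$ has an $M$-coloring for every $k$-correspondence $M$. This parameter is due to Bang-Jensen, Bellitto, Schweser and Stiebitz~\cite{bbss}, who extended a notion of Dvo\v{r}\'{a}k and Postle~\cite{dp} from graphs to digraphs. It satisfies
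$$\dic(D) \le \dicl(D) \le \dicDP(D).$$
If $D$ has no $M$-coloring for some $k$-correspondence $M$, then the same holds for the restriction of $M$ to fewer colors, and so $\dicDP(D)>k$.

\bigskip

Haj\'{o}s conjectured that graphs with no subdivision of $K_t$ are $(t-1)$-colorable. Catlin~\cite{catlin} disproved this, and Erd\H{o}s and Fajtlowicz~\cite{ef} showed with random graphs that $\Omega(t^2/\log t)$ colors can be necessary. The density theorems of Bollob\'{a}s and Thomason~\cite{bt} and of Koml\'{o}s and Szemer\'{e}di~\cite{ks} give an upper bound of $O(t^2)$. Fox, Lee and Sudakov~\cite{fls} conjectured that the logarithmic factor can always be saved, and this was recently confirmed.

\begin{theorem}[Liu and Luo~\cite{liuluo}]\label{liuluo}
There is a constant $C$ such that for every $t \ge 2$, every graph with no subdivision of $K_t$ has chromatic number at most $Ct^2/\log t$.
\end{theorem}

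The directed version of the problem was introduced by Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'{e}~\cite{aboulker}. They proved that digraphs with no subdivision of $\bK_t$ have dichromatic number at most $4^{t(t-1)}(t-1)$. Degree arguments are not available here, since by a construction of Thomassen~\cite{thomassen}, large minimum in- and out-degree do not even force a subdivision of $\bK_3$. Gishboliner, Steiner and Szab\'{o} proposed the following bound, see also~\cite{ms}.

\begin{conjecture}[\cite{gss}]\label{gss}
There is a constant $C$ such that every digraph $D$ with no subdivision of $\bK_t$ satisfies $\dic(D) \le Ct^2$.
\end{conjecture}

Replacing each edge of the Erd\H{o}s--Fajtlowicz graphs by two opposite arcs gives a lower bound of $\Omega(t^2/\log t)$ for each of $\dic$, $\dicl$ and $\dicDP$. To our knowledge, no lower bound of larger order was known for any of the three parameters. For DP-coloring, the complete bipartite graphs $K_{d,d}$ with $d=\Theta(t^2)$ are another natural source of examples. However, their DP-chromatic number is $\Theta(d/\log d)$ by results of Bernshteyn~\cite{bernshteyn}, so they lose the same logarithmic factor.

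This raises the question whether the saving in Theorem~\ref{liuluo} persists for digraphs. We answer it in the negative for DP-coloring.

\begin{theorem}\label{main}
For all integers $t \ge 4$ and $g \ge 3$ there is a bipartite digraph $D$ of digirth at least $2g$ which contains no subdivision of $\bK_t$ and satisfies
$$\dicDP(D) \ge \frac{t(t-3)}{2} \qquad \text{and} \qquad \dic(D)=\dicl(D)=2.$$
\end{theorem}

Thus the DP-version of Conjecture~\ref{gss}, if true, has the optimal order of growth, even for digraphs of large digirth. Theorem~\ref{main} says nothing about the ordinary dichromatic number, and we do not prove a matching upper bound.

\begin{problem}
Is $\dicDP(D)=O(t^2)$ for digraphs $D$ with no subdivision of $\bK_t$? Is it at least bounded by a function of $t$?
\end{problem}

Our construction attaches a separate copy of a gadget for each possible coloring of the vertices of attachment. This is a standard device in list coloring, which was used for graphs with excluded minors by Bar\'{a}t, Joret and Wood~\cite{barat} and by Steiner~\cite{steiner}. Many copies attached to the same $k$ vertices usually create a clique subdivision of order about $k$. We avoid this by letting each copy be entered from one vertex and left through another. Each level of the construction then eliminates one color, but provides essentially only one further path for a subdivision.

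\section{Proof of Theorem~\ref{main}}

Throughout this section, fix integers $k \ge 1$ and $g \ge 3$. We recursively define digraphs $D_0,\ldots,D_k$. Each $D_j$ comes with a set of vertices called \emph{terminals} and with a $k$-correspondence $M^j$.

The digraph $D_0$ is a single vertex, which is a terminal. For $j \in [k]$, we obtain $D_j$ as follows.
\begin{itemize}
\item Take $g$ new vertices $z_i$, $i \in \mathbb{Z}_g$. These are the \emph{hubs of $D_j$}.
\item For every $i \in \mathbb{Z}_g$ and every $(\alpha,\beta) \in [k]^2$, take a new disjoint copy $B(i,\alpha,\beta)$ of $D_{j-1}$, together with its terminals and its correspondence. We call this copy a \emph{block of type $i$}.
\item For every terminal $x$ of $B(i,\alpha,\beta)$, add the arcs $z_ix$ and $xz_{i+1}$, and put
$$M^j_{z_ix}:=\{(\alpha,j)\}, \qquad M^j_{xz_{i+1}}:=\{(j,\beta)\}.$$
\end{itemize}
The terminals of $D_j$ are the terminals of its blocks. When discussing $D_j$, the words ``hub'' and ``block'' always refer to this last step of the recursion.

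There are no arcs between distinct blocks and no arcs between hubs. Hence $D_j$ has the following property.
\begin{itemize}
\item[$(\ast)$] A directed walk which starts at $z_i$ or in a block of type $i$ stays, after its first vertex, inside a single block of type $i$ until it reaches a hub. That hub is $z_{i+1}$.
\end{itemize}

We first check that each level of the recursion eliminates one color.

\begin{lemma}\label{color}
Let $0 \le j \le k$. Every $M^j$-coloring $c$ of $D_j$ has a terminal $x$ with $c(x)>j$. In particular, $D_k$ has no $M^k$-coloring, and so $\dicDP(D_k) \ge k+1$.
\end{lemma}
\begin{proof}
We use induction on $j$. The case $j=0$ holds since all colors are positive. Let $j \ge 1$, and suppose that $c$ is an $M^j$-coloring of $D_j$ in which every terminal has color at most $j$.

For each $i \in \mathbb{Z}_g$, consider the block $B(i,c(z_i),c(z_{i+1}))$. The restriction of $c$ to this block is an $M^{j-1}$-coloring. By induction the block has a terminal $x_i$ with $c(x_i)>j-1$, and hence $c(x_i)=j$. By the definition of $M^j$, both $z_ix_i$ and $x_iz_{i+1}$ are active. Therefore
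$$z_0,x_0,z_1,x_1,\ldots,z_{g-1},x_{g-1},z_0$$
is a directed cycle of active arcs, a contradiction.

The last assertion follows since no color exceeds $k$.
\end{proof}

In contrast, these digraphs are easy to color from lists.

\begin{lemma}\label{easy}
For every $j \in [k]$, the digraph $D_j$ is bipartite, has digirth at least $2g$, and satisfies $\dic(D_j)=\dicl(D_j)=2$.
\end{lemma}
\begin{proof}
Every arc joins a terminal and a non-terminal, so $D_j$ is bipartite.

The non-terminals are partitioned into sets of size $g$, namely the set of hubs of $D_j$ and the sets of hubs of the copies of $D_1,\ldots,D_{j-1}$ used in the recursion. We call these sets \emph{rings}. By $(\ast)$, a directed cycle which meets a hub of $D_j$ contains all hubs of $D_j$. Any other directed cycle lies in a block. By induction, every directed cycle therefore contains a whole ring. Since it alternates between terminals and non-terminals, its length is at least $2g$.

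Given lists of size $2$, pick two vertices from each ring and give them different colors from their lists. Color all other vertices arbitrarily from their lists. No directed cycle is monochromatic, so $\dicl(D_j) \le 2$. As $D_j$ contains a directed cycle, we also have $\dic(D_j) \ge 2$.
\end{proof}

It remains to exclude large subdivisions. Given a set $T$ of vertices in a digraph, a \emph{$T$-system} is a set $\mathcal{P}$ of directed paths such that
\begin{itemize}
\item each path has two distinct ends in $T$ and no internal vertex in $T$,
\item the interiors of the paths are pairwise disjoint, and
\item for each ordered pair $(u,v)$, at most one path runs from $u$ to $v$.
\end{itemize}
A $T$-system has at most $|T|(|T|-1)$ paths, and a subdivision of $\bK_{|T|}$ attains this bound. The next lemma shows that in $D_j$ only about half as many paths are possible, apart from one extra path for each level.

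\begin{lemma}\label{paths}
Let $0 \le j \le k$, let $T \subseteq V(D_j)$ and put $s:=|T|$. Then every $T$-system $\mathcal{P}$ in $D_j$ satisfies
$$|\mathcal{P}| \le \binom{s}{2}+s+j.$$
\end{lemma}
\begin{proof}
We use induction on $j$. For $j=0$ we have $\mathcal{P}=\emptyset$, so let $j \ge 1$. Let $h$ be the number of hubs in $T$. Let $B_1,\ldots,B_m$ be the blocks which meet $T$, put $s_r:=|T \cap V(B_r)|$, and choose the order so that $s_1 \ge \cdots \ge s_m \ge 1$. Thus $s=h+s_1+\cdots+s_m$. We split $\mathcal{P}$ into three classes.

\begin{itemize}
\item Let $\mathcal{P}_1$ consist of the paths which have a hub as an internal vertex. Map each such path to its first internal hub. This map is injective, because the interiors are disjoint. By $(\ast)$, the image of a path is determined by the hub at which it starts, or by the block in which it starts. Since every path starts in $T$, we obtain
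$$|\mathcal{P}_1| \le h+m.$$

\item Let $\mathcal{P}_2$ consist of the paths which have a hub as an end, but no hub as an internal vertex. By $(\ast)$, a path in $\mathcal{P}_2$ which starts at $z_i$ ends at $z_{i+1}$ or in a block of type $i$. Likewise, a path in $\mathcal{P}_2$ which ends at $z_i$ starts at $z_{i-1}$ or in a block of type $i-1$. As $g \ge 3$, there is no vertex $v$ for which $\mathcal{P}_2$ contains both a path from $z_i$ to $v$ and a path from $v$ to $z_i$. So each unordered pair of vertices of $T$ is joined by at most one path in $\mathcal{P}_2$, and only pairs containing a hub occur. Hence
$$|\mathcal{P}_2| \le \binom{h}{2}+h(s-h).$$

\item Let $\mathcal{P}_3$ consist of the paths which avoid all hubs. Each of them lies in one of $B_1,\ldots,B_m$, and those in $B_r$ form a $(T \cap V(B_r))$-system in $B_r$. If $m \ge 1$, then by induction at most $\binom{s_1}{2}+s_1+j-1$ of them lie in $B_1$. For $2 \le r \le m$ we use the trivial bound instead. Since $\binom{s_r}{2}<s_r^2 \le s_1s_r$, the number of paths in $B_r$ is at most
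$$2\binom{s_r}{2} \le \binom{s_r}{2}+s_1s_r-1.$$
\end{itemize}

If $m=0$, then $s=h$ and $\mathcal{P}_3=\emptyset$, so $|\mathcal{P}| \le \binom{s}{2}+s$ and we are done. Now let $m \ge 1$. Counting pairs among the $s-h$ vertices of $T$ which are not hubs gives
$$\sum_{r=1}^{m}\binom{s_r}{2}+\sum_{r=2}^{m}s_1s_r \le \binom{s-h}{2}.$$
It follows that
$$|\mathcal{P}_3| \le \binom{s-h}{2}+s_1+(j-1)-(m-1).$$
Adding the three estimates, we conclude that
$$|\mathcal{P}| \le \binom{h}{2}+h(s-h)+\binom{s-h}{2}+h+s_1+j=\binom{s}{2}+h+s_1+j \le \binom{s}{2}+s+j,$$
as required.
\end{proof}

The theorem follows by choosing $k$ appropriately.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $t \ge 4$ and $g \ge 3$ be given. Put $k:=\frac{t(t-3)}{2}-1$, which is a positive integer, and let $D:=D_k$. By Lemma~\ref{color},
$$\dicDP(D) \ge k+1=\frac{t(t-3)}{2}.$$
By Lemma~\ref{easy}, $D$ is bipartite, has digirth at least $2g$, and satisfies $\dic(D)=\dicl(D)=2$.

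Suppose that $D$ contains a subdivision of $\bK_t$. Its $t(t-1)$ paths form a $T$-system for a set $T$ of size $t$. Lemma~\ref{paths} then gives
$$t(t-1) \le \binom{t}{2}+t+k=\frac{t(t+1)}{2}+\frac{t(t-3)}{2}-1=t(t-1)-1.$$
This contradiction completes the proof.
\end{proof}

\end{document}
```
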